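# V-Shape Initial Waves and Curved Mach Stems in the Novikov–Veselov Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Applying the Moutard transformation to continuous superpositions of exponentials, we construct global smooth solutions of the Novikov–Veselov equation whose initial wave is a V-shape with a tail of size $O(r^{-1}\ln r)$. They exist for every amplitude $A<2\epsilon$ and every non-critical angle. For Miles parameter $\kappa<1$, we prove that they approach the Mach-type soliton if $(3+\kappa)A<4\epsilon$ and do not if $(3+\kappa)A>4\epsilon$. Above this threshold the stem is curved, and the reflected wave is weakened or absent. Radiation of arbitrary size does not change these limits.

## 1 Introduction

For the KP-(II) equation
$$\partial_x(-4u_t+u_{xxx}+6uu_x)+3u_{yy}=0,$$
the oblique reflection of a solitary wave at a wall is modelled by a V-shape initial wave. Miles [17] found that a stem forms at the wall when the angle is small. Numerical work [12, 14, 15] indicates that the solution locally approaches the (3142)-type soliton below a critical angle and the O-type soliton above it. It also suggests the rule of *minimal completion*: the limit is the exact soliton whose chord diagram contains the given chords and has least total length. Modulation theory [10, 18] gives a formal description, which includes curved solitons.

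We study this problem for the Novikov–Veselov (NV) equation
$$U_t=2\operatorname{Re}\big[\partial^3U+3\partial(QU)-3\epsilon\,\partial Q\big],\qquad \bar\partial Q=\partial U,\tag{1.1}$$
where $U$ is real, $\epsilon>0$, $z=x+iy$ and $\partial=\partial_z$. The factor 2 gives the time scale of the soliton formulas in [6]. The associated linear system is
$$(\partial\bar\partial+U-\epsilon)\phi=0,\qquad \phi_t=\partial^3\phi+3Q\partial\phi+\bar\partial^3\phi+3\bar Q\bar\partial\phi.\tag{1.2}$$

We use the extended Moutard transformation [2, 19] in the following form. If $\phi,\psi$ are real solutions of (1.2), then
$$dW=-2\operatorname{Im}\Big[(\phi\partial\psi-\psi\partial\phi)\,dz+\big(\phi\partial^3\psi-\psi\partial^3\phi+2\partial^2\phi\,\partial\psi-2\partial\phi\,\partial^2\psi+3Q(\phi\partial\psi-\psi\partial\phi)\big)dt\Big]\tag{1.3}$$
is a closed form. For any primitive $W=W(\phi,\psi)>0$, the pair $U+2\partial\bar\partial\ln W$, $Q+2\partial^2\ln W$ again solves (1.1).

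Put $(X,Y,T)=2\sqrt\epsilon\,(x,y,\epsilon t)$, $u=U/2\epsilon$ and $\Delta=\partial_X^2+\partial_Y^2$. For $U=Q=0$, system (1.2) has the solutions $e^{\pm F(\theta)}$, where
$$F(\theta)=-X\sin\theta-Y\cos\theta+T\sin3\theta=-F(\theta+\pi).$$
For any pair of angles $a<b$ we write $\sigma=(a+b)/2$ and $\delta=(b-a)/2$. Then
$$F(a)-F(b)=2\sin\delta\,\big[X\cos\sigma-Y\sin\sigma-T(4\cos^2\delta-1)\cos3\sigma\big],\tag{1.4}$$
$$W\big(e^{F(a)},e^{-F(b)}\big)=\cot\delta\;e^{F(a)-F(b)}.\tag{1.5}$$
The $[a,b]$-soliton $u=\Delta\ln(e^{F(a)}+e^{F(b)})$ has amplitude $2\epsilon\sin^2\delta$ in the variable $U$.

A V-shape wave of amplitude $A=2\epsilon\sin^2\varphi_C$ and angle $\varphi_I$, with $0<\varphi_C,\varphi_I<\pi/2$, is
$$u_V=\sin^2\varphi_C\operatorname{sech}^2\Big(\sin\varphi_C\big[X\cos\varphi_I+|Y|\sin\varphi_I-T(4\cos^2\varphi_C-1)\cos3\varphi_I\big]+\theta_\pm\Big),\quad \pm Y>0,$$
with constant phases $\theta_\pm$. Its Miles parameter is $\kappa=\tan\varphi_I/\tan\varphi_C$. Set
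$$\alpha_4=-\alpha_1=\varphi_C+\varphi_I,\qquad \alpha_3=-\alpha_2=|\varphi_C-\varphi_I|.$$
For $\alpha_4<\pi/2$, the Mach-type soliton of Chang [6] is $u_M=\Delta\ln\tau_M$, where, after division by $e^{F(\alpha_3)+F(\alpha_4)}$,
$$\tau_M=c+\sum_{i=1,2}\ \sum_{j=3,4}m_im_j\cot\frac{\alpha_j-\alpha_i}{2}\,e^{F(\alpha_i)-F(\alpha_j)},\qquad c,m_1,\dots,m_4>0.\tag{1.6}$$
Taking $c=0$ gives the O-type soliton [5].

Chang computed the amplitude and the linear growth of the stem. He matched V-shape waves with the Mach-type soliton for $\kappa<1$ and with the O-type soliton for $\kappa>1$. He also predicted a singular outcome for $\kappa>1$, $A>\epsilon$, and raised the question of minimal completion. However, (1.6) has four arms at all times, so it is not a solution with V-shape initial wave. Later work on Pfaffian solitons [7, 11] also concerns finite sums of exponentials. I know of no published proof that a V-shape wave of (1.1) produces a Mach stem.

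Here we construct solutions that have only the two incident arms at spatial infinity, and we find their long-time limits. They are regular for all $A<2\epsilon$ and $\kappa\neq1$. For $\kappa<1$ the outcome is decided by a second threshold,
$$(3+\kappa)A=4\epsilon.$$
The initial waves differ from $u_V$ by a decaying tail; the problem with no tail is not solved here.

Two ideas are borrowed. Reading a wave pattern from the dominant exponentials is standard for KP solitons [3, 16]. Curved asymptotic solitons generated by continuous spectral measures were found for KP equations in [1, 4].

Section 2 constructs the solutions. Section 3 determines the stem and the reflected wave, and contains the main result, Theorem 2. Section 4 adds radiation, and Section 5 contains some remarks.

## 2 V-shape initial waves

In this section we build the solutions and find their shape at spatial infinity. Assume $\kappa\ne1$ and let $J=[\alpha_3,\alpha_4]$, so that $-J=[\alpha_1,\alpha_2]$. Note that $0<\alpha_3<\pi/2$ and $\alpha_3+\alpha_4<\pi$. The letters $C,\gamma$ denote positive constants.

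Let $\nu$ be Lebesgue measure plus unit masses at $\alpha_1,\dots,\alpha_4$. Take Borel functions $\rho_1$ on $-J$ and $\rho_2$ on $J$, bounded above and below by positive constants. If $\alpha_4>\pi/2$, add unit masses at $\pm(\pi-\alpha_4)$ to $\nu$, and require that $\rho(\alpha)=\rho_1(\alpha)/\rho_2(\alpha+\pi)$ satisfy
$$\rho(\alpha)-\rho(\alpha')\ge\gamma(\alpha-\alpha')\qquad\text{for }\alpha_1\le\alpha'<\alpha\le\alpha_4-\pi.$$
For example, $\rho_1=e^\alpha$, $\rho_2=1$ is always allowed.

Apply (1.3) to $\int_{-J}e^{F}\rho_1\,d\nu$ and $\int_Je^{-F}\rho_2\,d\nu$. By (1.5), one primitive is
$$\tau=c+\int_{-J}\int_J\cot\frac{\beta-\alpha}{2}\,e^{F(\alpha)-F(\beta)}\rho_1(\alpha)\rho_2(\beta)\,d\nu(\beta)\,d\nu(\alpha).\tag{2.1}$$
We choose $c>0$ if $\kappa<1$, and $c=0$ if $\kappa>1$.

**Positivity.** The kernel is negative only where $\beta-\alpha>\pi$. This requires $\alpha_4>\pi/2$, and such points lie in the square $[\alpha_1,\alpha_4-\pi]\times[\alpha_1+\pi,\alpha_4]$. The map $(\alpha,\beta)\mapsto(\beta-\pi,\alpha+\pi)$ preserves this square, the measure on it and the exponent, and it reverses the sign of the cotangent. Averaging over this map replaces the weight on the square by
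$$\tfrac12\cot\frac{\beta-\alpha}{2}\,\rho_2(\beta)\rho_2(\alpha+\pi)\big[\rho(\alpha)-\rho(\beta-\pi)\big].$$
In all cases, the weight on $(-J)\times J$ then lies between $\gamma(\beta-\alpha-\pi)^2$ and $C$.

For $p=(\alpha,\beta)$ put $\Phi_p=F(\alpha)-F(\beta)$. If $c>0$, adjoin a point $*$ of mass $c$ with $\Phi_*=0$. Then $\tau=\int e^{\Phi_p}d\Pi(p)$ for a positive measure $\Pi$. For $0<\eta<1$,
$$\Pi(B(p,\eta))\ge\gamma\eta^4,\qquad \Pi\big(B(p,\eta)\setminus\{p\}\big)\le C\eta.\tag{2.2}$$
The first bound holds on the whole rectangle and the second at its corners. Each corner with $\beta-\alpha\ne\pi$ has positive mass.

Thus $\tau>0$, and $u=\Delta\ln\tau$ gives a global smooth solution. Let $\langle\cdot\rangle$ be the mean for the probability measure $\tau^{-1}e^{\Phi_p}d\Pi$. Let $\xi_p$ be the spatial gradient of $\Phi_p$, so that $\xi_p=2\sin\delta\,(\cos\sigma,-\sin\sigma)$ and $\xi_*=0$. Differentiation gives the variance formula
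$$u=\big\langle|\xi_p-\langle\xi_p\rangle|^2\big\rangle.\tag{2.3}$$

**Dominant exponentials.** Let $R=|(X,Y,T)|$ be large. Taking $\eta=1/R$ in (2.2) gives
$$\gamma R^{-4}e^{\max\Phi}\le\tau\le Ce^{\max\Phi},\qquad \operatorname{Prob}\{\Phi_p\le\max\Phi-D\}\le CR^4e^{-D}.\tag{2.4}$$
Fix $\omega\in\mathbb R^3\setminus\{0\}$ and let $E$ be the set of points maximizing $\Phi_p(\omega)$. It is finite, since $F$ is a nonconstant trigonometric polynomial. Call a corner $(\alpha,\beta)$ *simple* if it has positive mass and $F'(\alpha)F'(\beta)\ne0$ at $\omega$. In a sufficiently narrow cone about $\omega$ we have three estimates.

(a) A given neighbourhood of $E$ has probability $1-O(e^{-\gamma R})$. In particular, $u=O(e^{-\gamma R})$ if $E=\{*\}$. This follows from (2.4) and continuity.

(b) Suppose $E=\{(\alpha,\beta)\}$, and that $F'$ and $F''$ do not both vanish at $\alpha$, nor at $\beta$. Then $u=O(R^{-1}\ln R)$.

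Indeed, near $\alpha$ we have $|F'|\ge\gamma R$ or $F''\le-\gamma R$ throughout the cone, and the same holds for $-F$ near $\beta$. So the maximizer $p_0$ at $(X,Y,T)$ satisfies $\Phi_p\le\Phi_{p_0}-\gamma R|p-p_0|^2$. Now use (2.3), and (2.4) with $D=5\ln R$.

(c) Suppose each point of $E$ is $*$ or a simple corner. Then
$$u=\Delta\ln\sum_{p\in E}\Pi(\{p\})e^{\Phi_p}+O(R^{-1}).$$
Indeed, near a simple corner $p\in E$ we have $\Phi_{p'}\le\Phi_p-\gamma R|p'-p|$. By (2.2) and (a), the complement of $E$ has probability $O(R^{-1})$. Conditioning on $E$ changes (2.3) by the same order.

**The shape at infinity.** Take $\omega=(\sin\vartheta,\cos\vartheta,0)$. Then
$$F(\theta)=-\cos(\theta-\vartheta),\qquad \Phi_p=2\sin\delta\,\sin(\vartheta-\sigma).$$
Since $F'^2+F''^2=1$, the derivative condition in (b) holds. The maximizer of $F$ on $-J$ is unique unless $\vartheta$ is the midpoint of $-J$. The minimizer on $J$ is unique unless $\vartheta-\pi$ is the midpoint of $J$. We also use the symmetry
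$$(Y,\alpha,\beta)\mapsto(-Y,-\beta,-\alpha),\tag{2.5}$$
which preserves $\Phi_p$.

If $\kappa>1$, the exceptional directions are $\vartheta=-\varphi_I$ and $\pi+\varphi_I$. At the first one, $E=\{(\alpha_1,\alpha_3),(\alpha_2,\alpha_3)\}$. These corners are simple, because $F'$ equals $-\sin\varphi_C$, $\sin\varphi_C$ and $\sin(2\varphi_I-\varphi_C)$ at $\alpha_1,\alpha_2,\alpha_3$. So (c) gives the $[\alpha_1,\alpha_2]$-soliton, which is the upper arm of $u_V$. The lower arm follows from (2.5), and (b) applies in all other directions.

If $\kappa<1$, then $\sigma$ ranges over $[-\varphi_I,\varphi_I]$. For $\pi+\varphi_I<\vartheta<2\pi-\varphi_I$ we have $E=\{*\}$. This range contains both exceptional directions, $\pi+\varphi_C$ and $2\pi-\varphi_C$. For $-\varphi_I<\vartheta<\pi+\varphi_I$ the maximum is positive and (b) applies. At $\vartheta=-\varphi_I$ we have $E=\{*,(\alpha_1,\alpha_3)\}$, and the corner is simple. So (c) gives the $[\alpha_1,\alpha_3]$-soliton, again the upper arm of $u_V$. The lower arm follows from (2.5).

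Away from the two arms, $u_V$ is exponentially small. Covering the circle of directions by finitely many cones, we obtain the following, with $r=\sqrt{X^2+Y^2}$.

**Theorem 1.** *Let $0<A<2\epsilon$, $0<\varphi_I<\pi/2$ and $\kappa\ne1$. Then (2.1) gives a smooth, bounded, nonnegative solution of (1.1) for all $x,y,t$. For suitable phases $\theta_\pm$,*
$$|u-u_V|\le C\,\frac{\ln r}{r}\qquad\text{when } r\ge C(1+|T|).$$

**Remark.** No solution $u=\Delta\ln\tau$ with bounded $\nabla\ln\tau$ can have $u-u_V=o(1/r)$ at a fixed time. Indeed, $X/r^2$ is harmonic, so Green's formula shows that $\int_{1<r<L}uX r^{-2}\,dX\,dY$ is bounded in $L$. For $u_V$ this integral is $-4\sin\varphi_C\sin\varphi_I\ln L+O(1)$. Within this class, the tail in Theorem 1 is therefore optimal up to the logarithm.

## 3 Mach stem and reflected wave

In this section we let $T\to+\infty$. For $v=(v_1,v_2)$ put
$$f(\theta)=f_v(\theta)=\sin3\theta-v_1\sin\theta-v_2\cos\theta,$$
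and let $E(v)$ be the set $E$ for $\omega=(v,1)$.

**Local limits.** The translate of $u$ by a point $(X_0,Y_0,T_0)$ is $\Delta\ln\langle e^{\Phi_p}\rangle$, with the mean taken at that point. Suppose $T_0\to\infty$ and $(X_0,Y_0)/T_0\to v$. By (a), a subsequence of the translates converges locally uniformly to
$$\Delta\ln\sum_{p\in E(v)}w_pe^{\Phi_p},\qquad w_p\ge0,\quad\sum w_p=1.$$
The limit is zero if $E(v)$ is a single point.

Suppose $E(v)$ has two or three points with affinely independent $\xi_p$. Then the centres can be chosen so that the limit has equal weights. To see this, let $\bar\xi$ be the barycentre of these $\xi_p$, and let $\Lambda$ be the span of their differences. The convex function $v'\mapsto\max_p\Phi_p(v',1)-\bar\xi\cdot v'$ has a strict minimum on $v+\Lambda$ at $v$. By (2.4), the function $\ln\tau-\bar\xi\cdot(X,Y)$ therefore attains its minimum on $Tv+\Lambda$ at a point $Tv+o(T)$. There $\langle\xi_p\rangle-\bar\xi$ is orthogonal to $\Lambda$. Any limiting weights thus satisfy $\sum w_p\xi_p=\bar\xi$, so they are equal.

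In this case we say that the corresponding line soliton or Y-soliton *appears at* $v$. It remains to find $E(v)$. Until further notice, assume $\alpha_4<\pi/2$.

**A factorization.** By (1.4), $f(a)=f(b)$ on the line
$$\ell_{ab}:\quad v_1\cos\sigma-v_2\sin\sigma=(4\cos^2\delta-1)\cos3\sigma.$$
Use the coordinate $s=v_1\sin\sigma+v_2\cos\sigma$ on this line. Expanding $f$ in the angle $\theta-\sigma$ gives, on $\ell_{ab}$,
$$f(\theta)-f(a)=\big(\cos(\theta-\sigma)-\cos\delta\big)\big(P_{ab}(\theta)-s\big),\tag{3.1}$$
$$P_{ab}(\theta)=2\sin(2\theta+\sigma)+4\cos\delta\,\sin(\theta+2\sigma)+(4\cos^2\delta-1)\sin3\sigma.$$
The first factor in (3.1) is positive between $a$ and $b$, and negative outside.

Let $b\in J$, and let either $a\in J$ or $a=\alpha_1$. We claim that $P=P_{ab}$ is *unimodal* on $J$: it strictly increases and then strictly decreases, either part possibly being empty. It suffices to show that $P''<0$ at every zero of $P'$, where
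$$\tfrac14P'=\cos(2\theta+\sigma)+\cos\delta\cos(\theta+2\sigma),\qquad \tfrac14P''=-2\sin(2\theta+\sigma)-\cos\delta\sin(\theta+2\sigma).$$

If $a\in J$, both angles $2\theta+\sigma$ and $\theta+2\sigma$ lie in $(0,3\pi/2)$. If one is at least $\pi$, the other exceeds $\pi/2$, and then $P'<0$. So at a zero of $P'$ both lie in $(0,\pi)$, and $P''<0$.

If $a=\alpha_1$, then $-\pi/4<\sigma\le0$ and $|\sigma|<\delta<\pi/2$. Hence $\cos(\theta+2\sigma)>0$. At a zero of $P'$ we get $-\cos\delta\le\cos(2\theta+\sigma)<0$. Since $2\theta+\sigma\in(-\pi/4,\pi)$, this gives $\sin(2\theta+\sigma)\ge\sin\delta$. Therefore $\frac14P''\le-2\sin\delta+\sin2|\sigma|<0$. The claim follows.

**The front.** Let $\kappa<1$. The set of $v$ with $*\in E(v)$ is
$$K=\Big\{v:\ \max_{-J}f\le\min_Jf\Big\}.$$
It is an intersection of half-planes bounded by the lines $\ell_{\alpha\beta}$. So $K=\{v_1\le B(v_2)\}$, where $B$ is concave, and even by (2.5). In the interior of $K$ we have $E(v)=\{*\}$. We call $\partial K$ the front and describe its upper half, $v_2\ge0$.

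First, on this half the only maximizer of $f$ on $-J$ is $\alpha_1$, and $f'(\alpha_1)\ne0$. For $\theta\in J$ and $q=\sin\theta$,
$$-f(-\theta)=(3-v_1)q-4q^3+v_2\sqrt{1-q^2}$$
is strictly concave in $q$. Thus a maximizer is $\alpha_1$ or $\alpha_2$, and $f'$ does not vanish there.

Suppose it is $\alpha_2$, so that $f(\alpha_2)=f(\beta)$ for some $\beta\in J$. If $v_2>0$, the inclusion $(v_1,-v_2)\in K$ gives $\cos\alpha_3\le\cos\beta$, so $\beta=\alpha_3$. If $v_2=0$, then $f$ is odd and both extrema are zero. In either case $f(\alpha_2)=f(\alpha_3)$, so $v_1=4\cos^2\alpha_3-1>4\cos^2\alpha_4-1$. This gives $f(\alpha_1)>f(\alpha_4)$, contradicting $v\in K$.

Hence the upper half of the front lies on the curve $f(\alpha_1)=\min_Jf$. This curve is the graph of a concave function of $v_2$, the minimum of the affine functions defining the lines $\ell_{\alpha_1\beta}$. Their slopes increase with $\beta$, so the minimizers $\beta$ are nonincreasing in $v_2$.

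By (3.1), a point of $\ell_{\alpha_1\beta}$ lies on the curve exactly when
$$P_{\alpha_1\beta}\ge s\ \text{ on }[\alpha_3,\beta),\qquad P_{\alpha_1\beta}\le s\ \text{ on }(\beta,\alpha_4].\tag{3.2}$$
Another point $\theta\in J$ is then also a minimizer exactly when $P_{\alpha_1\beta}(\theta)=s$.

Let $\beta^*$ be the maximizer of $P_{\alpha_1\alpha_3}$ on $J$. Let $v^*$ be the point of $\ell_{\alpha_1\alpha_3}$ with $s=P_{\alpha_1\alpha_3}(\beta^*)$. Put
$$g(\theta)=P_{\alpha_1\alpha_4}(\theta)=4\sin\theta\,(\cos\theta+\cos\alpha_4).$$
Unimodality and (3.2) give the following.

- $\beta=\alpha_4$ is a minimizer exactly for $v_2\le\min\{g(\alpha_3),g(\alpha_4)\}$. This gives the straight stem, on $v_1=4\cos^2\alpha_4-1$.
- $\beta=\alpha_3$ is a minimizer exactly for $v_2\ge v_2^*$. This gives the incident arm. It has a second minimizer only at $v^*$, namely $\beta^*$ when $\beta^*>\alpha_3$.
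- An interior $\beta$ can be a minimizer at one point only, where $s=P_{\alpha_1\beta}(\beta)$.
- If $\beta>\alpha_3$ is a minimizer, then $P_{\alpha_1\beta}>s$ on $(\alpha_3,\beta)$ and $P_{\alpha_1\beta}<s$ on $(\beta,\alpha_4]$. So the only other possible minimizer is $\alpha_3$.

Thus the minimizer is unique, and hence continuous, except possibly at $v^*$.

If $\beta^*=\alpha_4$, the stem meets the arm at $v^*$, and $v_2^*=g(\alpha_3)$. If $\beta^*<\alpha_4$, then $\alpha_4$ is not a minimizer at $v^*$, so the straight stem ends earlier, at $v_2=g(\alpha_4)=4\sin2\alpha_4$. From there to $v^*$ the minimizer decreases continuously and strictly from $\alpha_4$ to $\beta^*$. We call this curved part of the front a *wing*.

To locate $\beta^*$, note that $P=P_{\alpha_1\alpha_3}$ has $\sigma=-\varphi_I$ and $\delta=\varphi_C$. Using $\tan\varphi_I=\kappa\tan\varphi_C$ and $\tan^2\varphi_C=A/(2\epsilon-A)$, we find
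$$P'(\alpha_4)=4\cos\varphi_I\cos^2\varphi_C\big[2-(1+\kappa)\tan^2\varphi_C\big]=\frac{2\cos\varphi_I}{\epsilon}\big[4\epsilon-(3+\kappa)A\big],$$
$$P'(\alpha_3)=4\cos^2\varphi_C\big[(2-\tan^2\varphi_C)\cos3\varphi_I+3\tan\varphi_C\sin3\varphi_I\big].$$
So $\beta^*=\alpha_4$ exactly when $(3+\kappa)A\le4\epsilon$. Likewise, $\beta^*=\alpha_3$ exactly when
$$(\tan^2\varphi_C-2)\cos3\varphi_I\ge3\tan\varphi_C\sin3\varphi_I.\tag{3.3}$$

Suppose $(3+\kappa)A<4\epsilon$. A direct calculation gives $g(\alpha_4)-g(\alpha_3)=2\sin\varphi_I\,P'(\alpha_4)>0$. By (3.1), $f'(b)=-\sin\delta\,(P_{ab}(b)-s)$. Hence $f'(\alpha_4)\ne0$ on the closed stem, where $s\le g(\alpha_3)<g(\alpha_4)$. Also $f'(\alpha_3)\ne0$ on the closed arm, where $s\ge P(\alpha_4)>P(\alpha_3)$.

So for every $v\in K$, the set $E(v)$ consists of $*$ and simple corners. Take $m_i=\rho_1(\alpha_i)$ and $m_j=\rho_2(\alpha_j)$ in (1.6). The terms of $\tau_M$ outside $E(v)$ are exponentially small relative to the others. Thus (c) gives $u-u_M=O(1/T)$ for $(X,Y)/T$ near $v$.

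**The reflected wave.** Let $\Gamma$ be the set of $v$ for which $f$ has more than one minimizer on $J$. By (3.1), $a<b$ are minimizers exactly when $v\in\ell_{ab}$, $P_{ab}\ge s$ on $(a,b)$, and $P_{ab}\le s$ on $J\setminus[a,b]$. Unimodality excludes three minimizers. It also reduces these conditions to the following:

- $s\le\min\{P_{ab}(a),P_{ab}(b)\}$;
- $s=P_{ab}(a)$ if $a>\alpha_3$;
- $s=P_{ab}(b)$ if $b<\alpha_4$.

Now $P_{ab}(b)-P_{ab}(a)=8\cos3\sigma\sin2\delta$. So $a>\alpha_3$ requires $\sigma\le\pi/6$, and $b<\alpha_4$ requires $\sigma\ge\pi/6$.

It follows that $\Gamma$ is a simple curve. It starts as a half-line on $\ell_{\alpha_3\alpha_4}$, after which the interval $[a,b]$ shrinks to a point. The endpoint farther from $\pi/6$ moves first, and both move once $\sigma=\pi/6$.

On the axis $v_2=0$, the function $f$ is strictly concave in $q=\sin\theta$ for $\theta\in J$. So $\Gamma$ meets the axis only at
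$$v^\circ=\big(3-4(q_3^2+q_3q_4+q_4^2),\,0\big),\qquad q_j=\sin\alpha_j.$$
At this point
$$f(\theta)=4q_3q_4(q_3+q_4)+4(q-q_3)(q_4-q)(q+q_3+q_4).\tag{3.4}$$

Let $\kappa<1$. Since $f$ is odd at $v^\circ$ and positive on $J$, the point $v^\circ$ lies in the interior of $K$. On the lower half of the front the only minimizer is $\alpha_4$, by (2.5). Hence $\Gamma$ can meet the front only at $v^*$, and it does so exactly when $\beta^*>\alpha_3$. If $\beta^*=\alpha_3$, the whole curve lies inside $K$.

If $\beta^*>\alpha_3$, the minimizer jumps from $\beta^*$ to $\alpha_3$ as the front passes $v^*$. By upper semicontinuity it also jumps along a nearby path outside $K$. So the part of $\Gamma$ after $v^*$ lies outside $K$, and the part before it, which contains $v^\circ$, lies inside.

The outer part stays in $v_2>0$, so it does not meet its mirror image. By (2.5), the maximizer on $-J$ is unique along it. Therefore the $[a,b]$-soliton appears at each of its points. This is the reflected wave, and its amplitude tapers to zero.

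If $\kappa>1$, there is no point $*$, and $E(v)$ has more than one point exactly on $\Gamma$ and its mirror image. By (3.4), $E(v^\circ)$ consists of four simple corners, so (c) applies there.

**The amplitude.** Let $\kappa<1$. Since $\delta+|\sigma|\le\alpha_4$, we have $\sin\delta\le\sin\alpha_4\cos\sigma$. This says that all $\xi_p$ lie in the disc whose diameter joins $0$ to $(2\sin\alpha_4,0)$. By (2.3), $u\le\sin^2\alpha_4$ everywhere. This value is approached at the centre of the stem, where the $[\alpha_1,\alpha_4]$-soliton appears.

**The case $\kappa<1$, $\alpha_4\ge\pi/2$.** Here $\kappa\tan^2\varphi_C\ge1$, so $(1+\kappa)\tan^2\varphi_C>2$, that is, $(3+\kappa)A>4\epsilon$. The front is still the graph of a concave function.

At $v=(-1,0)$ we have $f=4\sin\theta\cos^2\theta$, so $E(v)=\{*,(-\pi/2,\pi/2)\}$. Thus a soliton of amplitude $2\epsilon$ appears on the axis.

For nearby $v$ we have $f'(\pi/2)=v_2$ and $f''(\pi/2)>0$. So for small $v_2>0$ the minimizer $\beta$ on $J$ is unique, continuous and less than $\pi/2$. The maximizer on $-J$ is $\max\{\beta-\pi,\alpha_1\}$. Along the front, $\sigma$ is therefore negative and tends to $0$ with $v_2$. The stem is again curved.

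Whenever the front is curved, solitons with a continuum of directions appear on it. A finite sum of exponentials with positive coefficients shows only finitely many directions in its local limits. So no such solution approximates $u$ uniformly near the front. We have proved the following.

**Theorem 2.** *Let $u$ be given by (2.1), and let $T\to+\infty$. First suppose $\kappa<1$.*

1. *If $(3+\kappa)A<4\epsilon$, then $\alpha_4<\pi/2$ and $u-u_M=O(1/T)$, uniformly for $(X,Y)/T$ in compact subsets of an open neighbourhood of $K$. This neighbourhood contains the incident arms, both junctions and the whole stem $|y|\le\epsilon t\,g(\alpha_3)$.*
2. *If $(3+\kappa)A>4\epsilon$, the stem is curved. Neither the Mach-type soliton nor any other soliton whose $\tau$-function is a finite positive sum of exponentials approximates $u$ uniformly near the front.*
3. *In case 2 with $\alpha_4<\pi/2$, the stem is straight only for $|y|\le4\epsilon t\sin2\alpha_4$. The $[\alpha_1,\beta]$-solitons with $\beta^*<\beta<\alpha_4$ appear on its upper wing, and their mirror images on the lower wing. If (3.3) fails, the upper wing ends in a Y-soliton whose reflected wave is $[\alpha_3,\beta^*]$, with $\alpha_3<\beta^*<\alpha_4$. If (3.3) holds, there is no reflected wave.*
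4. *If $\alpha_4<\pi/2$, then $u\to0$ uniformly for $(X,Y)/T$ in compact sets disjoint from the front, from $\Gamma\setminus K$ and from its mirror image. Moreover,*
$$\sup_{x,y}U\ \longrightarrow\ 2\epsilon\sin^2\alpha_4=A\,\frac{(1+\kappa)^2}{1+\kappa^2\tan^2\varphi_C}.$$

*If instead $\kappa>1$ and $\alpha_4<\pi/2$, then $u$ differs from the O-type soliton by $O(1/T)$ for $(X,Y)/T$ near $v^\circ$.*

**Remark.** For $\kappa<1$, the condition in case 1 always holds when $A\le\epsilon$, and never holds when $A\ge4\epsilon/3$. The example $\alpha_3=\pi/5$, $\alpha_4=23\pi/50$ plotted in [6] has $A>4\epsilon/3$, so the corresponding V-shape wave (2.1) develops wings. The largest stem amplitude in [6] occurs as $\alpha_4\to\pi/2$. In that limit the straight part of the stem shrinks to a point.

## 4 Relations with radiation

In this section we show that the limits survive when the zero background is replaced by a dispersive wave of any size. Assume $\alpha_4<\pi/2$. Put $Z=X+iY$ and
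$$G(\zeta)=\tfrac12\big[\zeta Z+\bar Z/\zeta+T(\zeta^3+\zeta^{-3})\big],\qquad\text{so that } G(ie^{i\theta})=F(\theta).$$

We use the inverse scattering construction of Grinevich and Novikov [8, 9], summarized in [13, Section 2]. Let $b(\zeta)$ be of Schwartz class on $|\zeta|\ge1$, with
$$b(1/\bar\zeta)=\overline{b(\zeta)},\qquad b(-1/\bar\zeta)=b(\zeta).$$
No smallness is assumed. Put $a_0=\operatorname{sgn}(|\zeta|-1)\,b/\bar\zeta$. Then the problem
$$\partial_{\bar\zeta}\chi=a_0e^{-2i\operatorname{Im}G}\,\bar\chi,\qquad\chi(\infty)=1,\tag{4.1}$$
has a unique continuous solution, which is smooth in $(X,Y,T)$ and real for $|\zeta|=1$. The function $e^G\chi$ solves (1.2) for a smooth real solution $(\tilde U,\tilde Q)$ of (1.1). Every real Schwartz initial value with non-singular scattering data is obtained in this way.

We first show that, uniformly in $\zeta$,
$$\chi\to1\quad\text{and all }(X,Y,T)\text{-derivatives of }\chi\text{ tend to }0\qquad(R\to\infty).\tag{4.2}$$

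Let $\mathcal C$ be the Cauchy transform in $\zeta$. Suppose $\partial_{\bar\zeta}w=a\bar w+h$ with $|a|\le|a_0|$ and $w(\infty)=0$. Vekua's representation [20] gives $w=e^S\mathcal C[e^{-S}h]$, where $S=\mathcal C[a\bar w/w]$ is bounded in terms of $a_0$ alone. In the same way $\chi=e^S$ for such an $S$, so $\chi$ is uniformly bounded and never vanishes. Differentiating (4.1) and using induction, each derivative of $\chi$ is uniformly bounded.

Consequently $\chi-1$ and each derivative have the form $\mathcal C[e^{-2i\operatorname{Im}G}h]$. Here $h$ is a finite sum of terms, each being $a_0$ times a fixed function of polynomial growth at $0$ and $\infty$ times the conjugate of $\chi$ or of a derivative. The Cauchy transforms of these uniformly dominated functions are equicontinuous and uniformly small at infinity. So any sequence with $R\to\infty$ has a subsequence along which the factors involving $\chi$ converge uniformly.

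We may also assume that $(X,Y,T)/R$ converges. The limit of $G/R$ is nonconstant and has at most six critical points. Integration by parts away from them shows that $e^{-2i\operatorname{Im}G}\to0$ weak-$*$ in $L^\infty$. Hence the Cauchy transforms tend to zero pointwise, and therefore uniformly. This proves (4.2).

Put $\psi_\theta=e^{F(\theta)}\chi(ie^{i\theta})$. It is real and nonvanishing, so it is positive by (4.2). Substituting it into (1.2) for two values of $\theta$ shows that $\tilde U,\tilde Q\to0$ as $R\to\infty$.

For $p=(\alpha,\beta)$, the form (1.3) for $\psi_\alpha,\psi_{\beta+\pi}$ has coefficients $O(e^{\Phi_p})$. Integrating it from infinity along the ray of direction $-\xi_p$ gives a primitive $W_p=\Omega_pe^{\Phi_p}$, with
$$\Omega_p=\int_0^\infty e^{-|\xi_p|s}\,h_p\big((X,Y)-s\xi_p/|\xi_p|,\,T\big)\,ds.$$
Here $h_p$ is $e^{-\Phi_p}$ times the component of the form along $\xi_p$. By (4.2) and (1.5), $h_p\to|\xi_p|\cot\delta$ and its spatial derivatives tend to zero. Since $|\xi_p|\ge2\sin\alpha_3$, it follows that $\Omega_p\to\cot\delta$ and that its spatial derivatives tend to zero, uniformly in $p$.

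At a fixed time, $W_p$ is thus positive outside a large disc. By (1.3), it satisfies $\operatorname{div}(\psi_\alpha^{-2}\nabla W_p)=0$. The maximum principle shows that $W_p>0$ everywhere.

Replace the cotangent in (2.1) by $\Omega_p$, and call the result $\tilde\tau$. It is a positive primitive of (1.3) for $\int_{-J}\psi_\alpha\rho_1\,d\nu$ and $\int_J\psi_{\beta+\pi}\rho_2\,d\nu$. Moreover,
$$\tilde\tau/\tau=\langle\Omega_p\tan\delta\rangle,$$
where the integrand is 1 at $*$. Since the $\xi_p$ are bounded, this ratio tends to 1 and its first two spatial derivatives tend to 0. We obtain the following.

**Theorem 3.** *Let $\kappa\ne1$ and $\alpha_4<\pi/2$. For every $b$ as above, $\tilde U+2\partial\bar\partial\ln\tilde\tau$ is a global smooth solution of (1.1). It differs from the solution given by (2.1) by $o(1)$ as $|x|+|y|+|t|\to\infty$. Hence it has the same V-shape at spatial infinity and the same limits as in Theorem 2, with errors $o(1)$.*

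## 5 Concluding remarks

For the V-shape waves constructed here, $\kappa$ alone does not determine the outcome. When $\kappa<1$, minimal completion gives the correct limit for $(3+\kappa)A<4\epsilon$ and fails for $(3+\kappa)A>4\epsilon$. The threshold does not depend on $\rho_1$, $\rho_2$, $c$ or the radiation. Theorem 1 also shows that V-shape waves with $\epsilon<A<2\epsilon$ need not become singular.

The threshold has a simple interpretation. At $(3+\kappa)A=4\epsilon$, the speed $g(\alpha_3)$ of the junction along the stem equals $g(\alpha_4)$, which is the speed of the point where $F'(\alpha_4)=0$. Heuristically, the latter is the speed at which the parameter $\alpha_4$ travels along the stem, and above the threshold it cannot reach the junction. This suggests that the same threshold holds for the V-shape with no tail, but we have not proved it.

Our results concern the solutions (2.1) and those of Theorem 3. Arbitrary localized perturbations of their initial waves, uniqueness for the Cauchy problem, the critical angle $\kappa=1$ and amplitudes $A\ge2\epsilon$ are not treated.
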